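\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\cO}{\overline{\Omega}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\diver}{div}

\title{Convergence of a minimizing movement scheme for mean curvature flow with a non-Lipschitz contact angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
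Eto and Jang proved that the capillary Chambolle-type scheme converges to the level-set mean curvature flow when the container is smooth and the contact angle is Lipschitz continuous. We prove the same locally uniform convergence in every bounded $C^{1,1}$ container, for every continuous nondegenerate angle in the plane, and for every nondegenerate angle with an Osgood modulus in higher dimensions. The main step is a comparison principle for these angles. In the plane it follows from a Bernstein-type estimate that involves no modulus of continuity of the angle. For an arbitrary continuous angle in a $C^1$ container of any dimension, we obtain almost everywhere convergence for all but countably many constant shifts of the capillary coefficient.
\end{abstract}

\noindent\textbf{MSC codes.} 35D40, 53E10, 35K93, 35B51

\section{Introduction}

\subsection{Brief background}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded domain with outward unit normal $\nu_\Omega$, and let $\beta:\pO\to(-1,1)$. We study sets $E(t)\subset\cO$ whose interface moves by mean curvature and whose outward normal $\nu_{E(t)}$ satisfies $\nu_{E(t)}\cdot\nu_\Omega=\beta$ on the wall. Writing $E(t)$ as a superlevel set of a function $u$ leads to
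\begin{equation}\label{eq:LS}
\begin{cases}
u_t+F(\nabla u,\nabla^2u)=0&\text{in }\Omega\times(0,\infty),\\
\nabla u\cdot\nu_\Omega+\beta|\nabla u|=0&\text{on }\pO\times(0,\infty),
\end{cases}
\qquad F(p,X):=-\tr\Big[\Big(I-\frac{p\otimes p}{|p|^2}\Big)X\Big],
\end{equation}
with an initial datum $u_0\in C(\cO)$.

Eto and Giga \cite{EG24,EG25} adapted Chambolle's scheme \cite{Ch} to this problem. Fix a time step $h>0$ and an approximation $\beta_h$ of $\beta$. For a closed set $E\subset\cO$ put
\[
d_{\Omega,E}:=\dist_\Omega(\cdot,E)-\dist_\Omega(\cdot,\Omega\setminus E),
\]
where $\dist_\Omega$ is the geodesic distance in $\cO$. Let $w$ minimize
\begin{equation}\label{eq:ROF}
\int_\Omega|\nabla w|-\int_{\pO}\beta_hw+\frac1{2h}\int_\Omega(w-d_{\Omega,E})^2
\end{equation}
over $BV(\Omega)\cap L^2(\Omega)$. Set $T_h(E):=\{w\le0\}$, with the representative fixed in Section~\ref{sec:operator} and the conventions $T_h(\emptyset)=\emptyset$, $T_h(\cO)=\cO$. The approximate solution is
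\begin{equation}\label{eq:uh}
u^h(\cdot,t):=S_h^{\lfloor t/h\rfloor}u_0,\qquad S_hu(x):=\sup\{\lambda\in\R\mid x\in T_h(\{u\ge\lambda\})\}.
\end{equation}

\subsection{The previous result for a Lipschitz angle}

Convergence was first shown in \cite{EG25} for convex $\Omega$, with $|\nabla_{\pO}\beta|$ bounded by the principal curvatures of $\pO$. Eto and Jang removed both restrictions. Their function $\beta^h$ is our $-\beta_h$.

\begin{proposition}[{\cite[Theorem 1.2]{EJ}}]\label{prop:EJ}
Let $\Omega$ be smooth and let $\beta$ be Lipschitz continuous with $\max|\beta|<1$. If the functions $\beta_h$ are smooth and tend to $\beta$ uniformly, then $u^h$ tends locally uniformly to the unique viscosity solution of \eqref{eq:LS} with datum $u_0$.
\end{proposition}

Their proof follows the method of Barles and Souganidis \cite{BS}. The smoothness of $\Omega$ and $\beta_h$ gives a gradient bound for $w$, and from it the continuity of $T_h$. We will replace this step by density estimates. The more serious restriction comes from the comparison principle for \eqref{eq:LS}. It is taken from Barles \cite{Ba} and requires a $C^{2,1}$ wall and a Lipschitz angle. Doubling the variables moves the contact points, and the resulting error $\beta(x)-\beta(y)$ is absorbed there because it is $O(|x-y|)$.

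\subsection{The statement of the main results}

We say that $\beta$ satisfies the \emph{Osgood condition} if there is a concave increasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ such that
\begin{equation}\label{eq:Osgood}
|\beta(x)-\beta(y)|\le\omega(|x-y|)\quad\text{on }\pO,\qquad\int_0^1\frac{ds}{\omega(s)}=\infty .
\end{equation}
This covers all log-Lipschitz functions, some of which are nowhere differentiable.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^d$ be a bounded $C^{1,1}$ domain and let $\beta\in C(\pO)$ with $\max|\beta|<1$. If $d\ge3$, assume also \eqref{eq:Osgood}.
\begin{itemize}
\item[(i)] If $u$ is a viscosity subsolution and $v$ a viscosity supersolution of \eqref{eq:LS} with $u(\cdot,0)\le v(\cdot,0)$, then $u\le v$ in $\cO\times[0,\infty)$.
\item[(ii)] Let $u_0\in C(\cO)$ and let $\beta_h\to\beta$ in $L^\infty(\pO)$. Then $u^h$ converges locally uniformly in $\cO\times[0,\infty)$ to the unique viscosity solution of \eqref{eq:LS} with datum $u_0$.
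\end{itemize}
\end{theorem}

Thus in the plane nothing beyond continuity is required of the angle. In every dimension $\beta_h$ may be $\beta$ itself, or piecewise constant. The condition $\max|\beta|<1$ cannot be dropped: in the unit ball with $\beta\equiv1$, both $0$ and $-(|x|^2+2(d-1)t-1)_+$ solve \eqref{eq:LS} with datum $0$.

We have not been able to decide whether \eqref{eq:Osgood} can be removed when $d\ge3$. The next theorem removes it for generic angles.

\begin{theorem}\label{thm:generic}
Let $d\ge2$ and $X:=\{\beta\in C(\pO)\mid\max|\beta|<1\}$.
\begin{itemize}
\item[(i)] Let $\Omega$ be a bounded $C^1$ domain and $\beta_0\in X$. There is a countable set $\mathcal N\subset\R$ with the following property. If $s\notin\mathcal N$, $\beta=\beta_0+s\in X$, $u_0\in C(\cO)$ and $\beta_h\to\beta$ in $L^\infty(\pO)$, then $u^h$ converges a.e.\ in $\Omega\times(0,\infty)$. The limit does not depend on $\{\beta_h\}$. It agrees a.e.\ with a subsolution and with a supersolution of \eqref{eq:LS} having datum $u_0$, and with every viscosity solution having this datum.
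\item[(ii)] If $\Omega$ is a bounded $C^{1,1}$ domain, then the conclusions of Theorem~\ref{thm:main} hold for all $\beta$ in a dense $G_\delta$ subset of $X$.
\end{itemize}
\end{theorem}

We outline the proof of Theorem~\ref{thm:main}(i). Displace an interface in its normal direction by an amount proportional to the distance $\rho$ from the wall. This changes the contact angle and leaves the contact points fixed, so the regularity of $\beta$ plays no role. The price is an error from the curvature of the wall, which matters only where the interface is nearly parallel to the wall.

In the plane the curvature of a level curve is determined by its velocity. We use this to bound $|\nabla u|$ in the nearly parallel directions, by means of a Bernstein function that is not convex in $\nabla u$. It follows that the solution is Lipschitz continuous with respect to a constant shift of $\beta$, and the problem reduces to strictly ordered angles. In higher dimensions we control the distance between two flows instead. At scale $\sigma$ its logarithm decreases at a rate of order at most $\omega(\sigma)/\sigma+\log(1/\sigma)$, and \eqref{eq:Osgood} then prevents contact in finite time.

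\subsection{Literature}

Minimizing movements for mean curvature flow were introduced by Almgren--Taylor--Wang \cite{ATW} and Luckhaus--Sturzenhecker \cite{LS}. Chambolle \cite{Ch} linked them to the level-set flow; see \cite{CMP} for a general theory and \cite{DS} for a recent link with Brakke flows. For droplets in a half-space, Bellettini--Kholmatov \cite{BK} constructed generalized minimizing movements, and Kholmatov \cite{Kh} proved consistency with smooth flows in $\R^3$ for $\beta\in C^{1+\alpha}$.

The comparison principle for \eqref{eq:LS} is due to Giga--Sato \cite{GS} for $\beta\equiv0$, and to Barles \cite{Ba} and Ishii--Sato \cite{IS} for variable angles. Bao--Haslhofer \cite{BH} recently studied quantitative avoidance at a right angle. We know of no published comparison principle for \eqref{eq:LS} with a non-Lipschitz angle.

Several of our tools are borrowed. Avoidance for closed sets and weighted distances between flows go back to Ilmanen \cite{Il}, balls of variable radius to Caffarelli \cite{Ca}, and mollification of the boundary condition at a variable scale to Barles \cite{Ba}. The regularization in Section~\ref{sec:plane} is that of Evans--Spruck \cite{ES}. Altschuler--Wu \cite{AW} used a bound on the time derivative to estimate the gradient of capillary graphs over convex planar domains. Step~1 of Lemma~\ref{lem:consistency} is the usual cut-and-paste argument, as in \cite{CMP}.

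\subsection*{Organization of the paper}

Section~\ref{sec:prelim} treats the operator $T_h$, viscosity solutions and strictly ordered angles. Theorem~\ref{thm:main}(i) is proved for $d=2$ in Section~\ref{sec:plane}, and under \eqref{eq:Osgood} in Section~\ref{sec:Osgood}. Section~\ref{sec:conv} establishes consistency and completes the proofs.

\section{Preliminaries}\label{sec:prelim}

In this section $\Omega$ is a bounded $C^1$ domain and $\beta\in X$. Throughout the paper we fix $\kappa\in(0,\frac14)$ with $|\beta|\le1-2\kappa$, and $h$ is so small that $|\beta_h|\le1-\kappa$. For a symmetric matrix $Y$ we write $Y[e]:=Ye\cdot e$.

We also fix $\rho\in C^1(\R^d)$, constant outside a compact set, such that $\Omega=\{\rho>0\}$, $\pO=\{\rho=0\}$, $|\rho|\le1$, $|\nabla\rho|\le1$ and $\nabla\rho\ne0$ on $\pO$. If $\Omega$ is $C^{1,1}$, we take $\rho\in C^{1,1}(\R^d)$ equal to the signed distance to $\pO$ on $\{|\rho|<\rho_0\}$ for some $\rho_0>0$.

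\subsection{Set operator and function operator}\label{sec:operator}

For $\alpha\in L^\infty(\pO)$ with $|\alpha|\le1-\kappa$ and $A\subset\Omega$ of finite perimeter, let
\[
C_\alpha(A):=\Per(A;\Omega)+\int_{\pO}\alpha\chi_A ,
\]
where $\chi_A$ also denotes its trace. Choose a smooth field $n$ with $|n|\le1$ and $n\cdot\nu_\Omega\ge1-\kappa/2$. The divergence theorem gives $(1-\kappa/2)\int_{\pO}\chi_A\le\Per(A;\Omega)+C|A|$. With the Sobolev inequality in $\Omega$ we obtain
\begin{equation}\label{eq:coercive}
C_\alpha(A)\ge\tfrac\kappa2\Per(A;\Omega)-C|A|\ge c|A|^{1-1/d}-C'|A| .
\end{equation}
Taking $n$ supported near $\pO$ shows in the standard way that $C_\alpha$ is lower semicontinuous in $L^1$; see \cite[Proposition 1.2]{Mo}. Hence, for $g\in L^\infty(\Omega)$, the functional
\begin{equation}\label{eq:setmin}
A\mapsto C_\alpha(A)+\int_Ag
\end{equation}
has minimizers. By submodularity it has a largest one, which decreases when $g$ increases. The complement of a minimizer is a minimizer for $(-\alpha,-g)$.

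Let $A$ be a minimizer, and let $\spt A$ be the set of $x\in\cO$ such that $m(r):=|A\cap B_r(x)|$ is positive for all $r>0$. For a.e.\ $r$ we have $C_\alpha(A\cap B_r(x))+C_\alpha(A\setminus B_r(x))=C_\alpha(A)+2m'(r)$. Comparing $A$ with $A\setminus B_r(x)$ and using \eqref{eq:coercive}, we get
\begin{equation}\label{eq:ODE}
c\,m(r)^{1-1/d}+\Big(\inf_{\Omega\cap B_r(x)}g-C'\Big)m(r)\le2m'(r).
\end{equation}
In particular,
\begin{equation}\label{eq:density}
|A\cap B_r(x)|\ge cr^d\qquad\text{for }x\in\spt A,\quad r\le r_0(\Omega,\kappa,\|g\|_\infty).
\end{equation}
So $\spt A$ is a closed representative of $A$.

By the coarea formula, as in \cite{Ch}, the sublevel set $\{w\le s\}$ of the minimizer of \eqref{eq:ROF} is the largest minimizer of \eqref{eq:setmin} with $\alpha=\beta_h$ and $g=(d_{\Omega,E}-s)/h$. We define $T_h(E):=\spt\{w\le0\}$. If $w$ is continuous, as in \cite{EJ}, this is exactly the set $\{w\le0\}$: apply \eqref{eq:density} to $\{w\le s\}$ and let $s\downarrow0$.

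\begin{lemma}[Continuity of $T_h$]\label{lem:Th}
The operator $T_h$ is monotone, and $\bigcap_iT_h(E_i)=T_h(\bigcap_iE_i)$ for every decreasing sequence of closed sets. Consequently
\[
\{u^h(\cdot,nh)\ge\lambda\}=T_h^n(\{u_0\ge\lambda\})\qquad\text{for all }n\ge0,\ \lambda\in\R.
\]
\end{lemma}

\begin{proof}
Monotonicity follows from that of $E\mapsto d_{\Omega,E}$. Let $E=\bigcap E_i$ and $A=\bigcap T_h(E_i)\supset T_h(E)$. If $E$ is $\emptyset$ or $\cO$, the sequence is eventually constant. Otherwise $d_{\Omega,E_i}\to d_{\Omega,E}$ pointwise and boundedly. By lower semicontinuity $A$ is a minimizer of the limit problem, so $|A\setminus T_h(E)|=0$. The estimate \eqref{eq:density} is uniform in $i$ and passes to $A$. Hence $A\subset\spt A=T_h(E)$. Finally, for bounded upper semicontinuous $u$,
\[
\{S_hu\ge\lambda\}=\bigcap_{\mu<\lambda}T_h(\{u\ge\mu\})=T_h(\{u\ge\lambda\}).\qedhere
\]
\end{proof}

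\subsection{Viscosity solutions}

Put $B(x,p):=p\cdot\nu_\Omega(x)+\beta(x)|p|$, and let $F_*$ be the lower semicontinuous envelope of $F$.

\begin{defn}[Viscosity solutions]
An upper semicontinuous function $u:\cO\times[0,\infty)\to\R$ is a subsolution for the angle $\beta$ if $\psi_t+F_*(\nabla\psi,\nabla^2\psi)\le0$ at $(x,t)$ whenever $\psi\in C^2$, $u-\psi$ has a local maximum at $(x,t)$, $t>0$, and either $x\in\Omega$ or $B(x,\nabla\psi(x,t))>0$. A function $v$ is a supersolution for $\beta$ if $-v$ is a subsolution for $-\beta$. A solution with datum $u_0$ is a function whose upper and lower envelopes are a subsolution and a supersolution, both equal to $u_0$ at $t=0$.
\end{defn}

Where $\nabla\psi=0$ it suffices to test with $\nabla^2\psi=0$ \cite{BG,Gi}, so this is the notion used in \cite{EJ}. We now restate it in terms of sets. A vector $p\ne0$ is called \emph{$\beta$-admissible at $x\in\cO$} if $x\in\Omega$, or if $x\in\pO$ and $p\cdot\nu_\Omega(x)<\beta(x)|p|$. This is an open condition on $(x,p)\in\cO\times\R^d$.

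\begin{defn}[Subflows]
A closed set $\cE\subset\cO\times[0,\infty)$, with time slices $\cE(t)$, is a $\beta$-subflow if the following hold at every $(x,t)\in\cE$ with $t>0$.
\begin{itemize}
\item[(S1)] $\dist(x,\cE(t-s))=O(\sqrt s)$ as $s\downarrow0$.
\item[(S2)] If $\varphi\in C^2$, $\varphi|_\cE$ has a local maximum at $(x,t)$, and $\nabla\varphi(x,t)$ is $\beta$-admissible at $x$, then $\varphi_t+F(\nabla\varphi,\nabla^2\varphi)\ge0$ at $(x,t)$.
\end{itemize}
\end{defn}

We will check (S1) with the following barrier. Let $x_0\in\cO$ and let $r>0$ be small. Put $z=x_0$ if $x_0\in\Omega$, and $z=x_0-(1-\kappa)r\nu_\Omega(x_0)$ if $x_0\in\pO$. In the second case $(z-x)\cdot\nu_\Omega(x)=-(1-\kappa)r+o(r)$ on $\pO\cap\overline B_r(z)$. Define
\begin{equation}\label{eq:ball}
\varphi^0(x,t):=\Big(1-\frac\kappa4\Big)r-\frac{4d}r(t-t_1)-|x-z|,\qquad t_1\le t\le t_2:=t_1+\frac{\kappa r^2}{16d}.
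\end{equation}
Then $\varphi^0(x_0,t)\ge\kappa r/2$. At every point with $x\in\cO\cap\overline B_r(z)$ and $\varphi^0\le0$,
\begin{equation}\label{eq:ball2}
\nabla\varphi^0\text{ is $\beta$-admissible}\qquad\text{and}\qquad\varphi^0_t+F(\nabla\varphi^0,\nabla^2\varphi^0)<0 .
\end{equation}
To prove (S1) it is enough to show that
\begin{equation}\label{eq:ball3}
\cE(t_1)\cap\overline B_r(z)=\emptyset\quad\Longrightarrow\quad x_0\notin\cE(t)\ \text{ for }t_1<t<t_2 .
\end{equation}

\begin{lemma}\label{lem:equiv}
An upper semicontinuous function $u$ is a subsolution for $\beta$ if and only if $\{u\ge\lambda\}$ is a $\beta$-subflow for every $\lambda$.
\end{lemma}

\begin{proof}
Let $u$ be a subsolution and $\cE=\{u\ge\lambda\}$. Under the hypothesis of \eqref{eq:ball3} we have $u(\cdot,t_1)\le\lambda-\delta$ on $\cO\cap\overline B_r(z)$ for some $\delta>0$. For large $M$, the function $\psi=\lambda-\delta+M(-\varphi^0)_+^3$ lies above $u$ where $t=t_1$ or $|x-z|=r$. By \eqref{eq:ball2} it satisfies $\psi_t+F_*\ge0$ and $B\ge0$. Both inequalities become strict after adding $\eta/(t_2-t)$ and, if $x_0\in\pO$, also $\eta'\nu_\Omega(x_0)\cdot(x-x_0)$ with $0<\eta'\ll\eta$. Letting $\eta\to0$ gives $u\le\psi$, and \eqref{eq:ball3} follows.

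In (S2) we may assume that the maximum is strict. Let $\Theta_k(s)=-e^{-k(s-\lambda)}/k$. Then $\Theta_k(u)+\varphi$ has local maxima, with values $c_k$, at points tending to $(x,t)$. At these points $\Theta_k^{-1}(c_k-\varphi)$ touches $u$ from above. Its gradient is a negative multiple of $\nabla\varphi$, so $B>0$ if the point lies on the wall. Since $F$ is geometric and odd, (S2) follows as $k\to\infty$.

Conversely, let $u-\psi$ have a local maximum at $(x,t)$ and put $\cE=\{u\ge u(x,t)\}$. Then $-\psi|_\cE$ has a local maximum at $(x,t)$. If $\nabla\psi\ne0$ we apply (S2). If $\nabla\psi=0$ and $\nabla^2\psi=0$, evaluating $\psi$ at the points given by (S1) yields $0\le-s\psi_t+o(s)$.
\end{proof}

\subsection{Strictly ordered contact angles}

\begin{lemma}[Two-point inequality]\label{lem:two}
Let $\beta_1,\beta_2\in X$, let $\cE$ be a $\beta_1$-subflow and $\cG$ a $(-\beta_2)$-subflow. Let $\hat t>0$, $\hat x\in\cE(\hat t)$, $\hat y\in\cG(\hat t)$, and
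\[
\Psi(x,y,t)=|y-x-a(x,t)|-R(x,y,t),
\]
where $a$ and $R>0$ are $C^2$ near $(\hat x,\hat y,\hat t)$. Assume that $\Psi(\hat x,\hat y,\hat t)=0$, and that $\Psi\ge0$ at nearby points with $t\le\hat t$, $x\in\cE(t)$, $y\in\cG(t)$. At $(\hat x,\hat y,\hat t)$ put
\[
\nu=\frac{\hat y-\hat x-a}R,\qquad p=\nu+(\nabla a)^T\nu+\nabla_xR,\qquad q=\nu-\nabla_yR,\qquad\gamma=|\nabla a|+|\nabla_{x,y}R| .
\]
Assume that $\gamma\le\frac14$, that $p$ is $\beta_1$-admissible at $\hat x$, and that $-q$ is $(-\beta_2)$-admissible at $\hat y$. Then there are orthonormal bases $(e_i)$ of $p^\perp$ and $(e_i')$ of $q^\perp$ such that
\begin{equation}\label{eq:two}
\Psi_t\le C_d\Big(\frac{|\nabla a|^2+\gamma^4}R+|\nabla^2a|\Big)-\sum_{i=1}^{d-1}\nabla^2_{x,y}R\,[(e_i,e_i')] .
\end{equation}
\end{lemma}

\begin{proof}
Note that $p=-\nabla_x\Psi$ and $q=\nabla_y\Psi$. On $\{(x,t)\in\cE,\ (y,s)\in\cG\}$ the function
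\[
\Psi_k=\Psi(x,y,t)+|x-\hat x|^4+|y-\hat y|^4+(t-\hat t)^2+k(t-s)^2+k(t-\hat t)_+^3
\]
has local minima at points tending to $(\hat x,\hat t,\hat y,\hat t)$. At these points we apply the theorem on sums \cite[Theorem 3.2]{CIL} to the zero functions on the locally compact sets $\cE$ and $\cG$. It provides matrices $Y,Y'$ with $\operatorname{diag}(Y,Y')\le D^2\Psi_k+k^{-1}I$ such that $(D_{x,t}\Psi_k,Y)$ and $(D_{y,s}\Psi_k,Y')$ lie in the closed superjets of these zero functions. By (S2), $\partial_t\Psi_k$ is at most the trace of the spatial block of $Y$ on $(\nabla_x\Psi_k)^\perp$. Likewise $\partial_s\Psi_k$ is at most the trace of the spatial block of $Y'$ on $(\nabla_y\Psi_k)^\perp$. Since $\partial_t\Psi_k+\partial_s\Psi_k\ge\Psi_t+2(t-\hat t)$, we obtain in the limit
\[
\Psi_t\le\sum_i\nabla^2_{x,y}\Psi\,[(e_i,e_i')]
\]
for any choice of the two bases. With $P_\nu=I-\nu\otimes\nu$,
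\[
\nabla^2_{x,y}\Psi\,[(e,e')]=\frac{|P_\nu(e'-e-\nabla a\,e)|^2}R-\nu\cdot\nabla^2a[e]-\nabla^2_{x,y}R\,[(e,e')] .
\]
Let $e_i$ and $e_i'$ be the images of one orthonormal basis of $\nu^\perp$ under the smallest rotations taking $\nu$ to $p/|p|$ and to $q/|q|$. Both rotation angles are $O(\gamma)$, so $|P_\nu(e_i'-e_i)|\le C\gamma^2$. This proves \eqref{eq:two}.
\end{proof}

\begin{proposition}\label{prop:strict}
Let $\beta_1,\beta_2\in X$ with $\beta_1>\beta_2$ on $\pO$. If $u$ is a subsolution for $\beta_1$, $v$ is a supersolution for $\beta_2$, and $u(\cdot,0)\le v(\cdot,0)$, then $u\le v$.
\end{proposition}

\begin{proof}
Let $\lambda>\lambda'$, $\cE=\{u\ge\lambda\}$ and $\cG=\{v\le\lambda'\}$. These are a $\beta_1$-subflow and a $(-\beta_2)$-subflow with disjoint initial slices, and we must show that they are disjoint. Choose a smooth field $b$ with $\sup|b|<1$ and $\beta_2<b\cdot\nu_\Omega<\beta_1$ on $\pO$. Let
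\[
\Psi=|y-x+r(t)b(x)|-r(t),\qquad r(t)=r_0e^{-\Lambda t}.
\]
Since $\Psi<0$ when $x=y$, it suffices to prove $\Psi>0$ on $\cE(t)\times\cG(t)$ for all $t$. This holds at $t=0$ if $r_0$ is small. Suppose that it first fails at time $\hat t$, at a pair $(x,y)$. By (S1), $\Psi\ge0$ on $\cE(\hat t)\times\cG(\hat t)$. Thus $y-x=r(\nu-b(x))$ with $|\nu|=1$, and $p,q=\nu+O(r)$.

If $x\in\pO$, then $(y-x)\cdot\nu_\Omega(x)\le o(r)$, so $\nu\cdot\nu_\Omega\le b\cdot\nu_\Omega+o(1)$ at $x$. If $y\in\pO$, then similarly $\nu\cdot\nu_\Omega\ge b\cdot\nu_\Omega-o(1)$ at $y$. The errors are uniform on $\pO$, so Lemma~\ref{lem:two} applies when $r_0$ is small. It gives $\Lambda r(1-b\cdot\nu)\le Cr$ with $C=C(b,d)$, which is false for large $\Lambda$.
\end{proof}

\section{Lipschitz bound with respect to the contact angle in the plane}\label{sec:plane}

In this section $d=2$, $\Omega$ is $C^{1,1}$ and $\beta$ is merely continuous. Extend $\beta$ continuously to $\R^2$, keeping $|\beta|\le1-2\kappa$. Let $\rho_j,\beta_j$ be mollifications of $\rho,\beta$ at scale $1/j$, with $j$ large. The domains $\Omega_j=\{\rho_j>0\}$ are smooth, with outward normals $\nu_j$. Moreover $\rho_j\to\rho$ in $C^1$ and $|\nabla^2\rho_j|\le C$.

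Fix $g\in C_c^\infty(\R^2)$, $\tau>0$, and $0\le\zeta\in C_c^\infty(-\tau,0)$ with $\int\zeta=1$. For $|s|\le\kappa$ put $\alpha=\beta_j+s$, and for $\eps\in(0,1)$ consider
\begin{equation}\label{eq:reg}
\begin{cases}
U_t=a^{kl}U_{kl}+\zeta(t)g(x)&\text{in }\Omega_j\times(-\tau,\infty),\\
\nabla U\cdot\nu_j+\alpha V=0&\text{on }\partial\Omega_j\times(-\tau,\infty),\\
U(\cdot,-\tau)=\eps\alpha(1-\alpha^2)^{-1/2}\tilde\rho_j&\text{in }\overline{\Omega_j}.
\end{cases}
\end{equation}
Here $V=\sqrt{\eps^2+|\nabla U|^2}$ and $a^{kl}=\delta_{kl}-U_kU_l/V^2$. The function $\tilde\rho_j$ is smooth and equals the distance to $\partial\Omega_j$ near $\partial\Omega_j$, so the initial function satisfies the boundary condition. The source term brings $U$ close to $g$ at time $0$ while keeping $U_t$ bounded.

\begin{proposition}\label{prop:Lip}
Problem \eqref{eq:reg} has a global classical solution, which is $C^1$ in $s$. For every $T>0$ there are $C=C(\Omega,\kappa,g,\zeta,\tau,T)$ and numbers $\eps_j>0$ such that
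\[
|\partial_sU|\le C\quad\text{in }\overline{\Omega_j}\times[-\tau,T]\qquad\text{whenever }|s|\le\kappa,\ \eps\le\eps_j .
\]
\end{proposition}

\begin{proof}
Constants that may depend on $j$ are denoted by $C_j$. No constant depends on $\eps$ or $s$. For a short time, the implicit function theorem in parabolic H\"older spaces gives a solution that is $C^{2,1}$ up to $t=-\tau$, smooth for $t>-\tau$, and $C^1$ in $s$.

\medskip
\textbf{Step 1. Linearization.} The linearized operator and the linearized boundary direction are
\[
\cL w=w_t-a^{kl}w_{kl}+\frac2{V^2}a^{kl}U_{lm}U_mw_k,\qquad\ell=\nu_j+\alpha\frac{\nabla U}V .
\]
On $\partial\Omega_j$ we have $\ell\cdot\nu_j=1-\alpha^2\ge\kappa$. Differentiating \eqref{eq:reg} gives
\begin{equation}\label{eq:lin}
\begin{gathered}
\cL U_k=\zeta g_k,\qquad\cL U_t=\zeta'g,\qquad\cL\,\partial_sU=0\qquad\text{in }\Omega_j,\\
\ell\cdot\nabla U_t=0,\qquad\ell\cdot\nabla\partial_sU=-V\qquad\text{on }\partial\Omega_j .
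\end{gathered}
\end{equation}
Regard all functions as functions on $\R^3$ independent of $x_3$. Put $P=(\nabla U,\eps)$ and $N=P/V$. Let $e_1,e_2$ be an orthonormal basis of $N^\perp$, and write
\[
\nabla^2U\,e_i=VAe_i+c_iN,
\]
where $A$ is a symmetric endomorphism of $N^\perp$. Then $V\tr A=a^{kl}U_{kl}$. If $\Phi(x,P)$ is smooth for $P\ne0$ and positively $1$-homogeneous in $P$, we claim that
\begin{equation}\label{eq:identity}
\cL[\Phi(x,P)]=\zeta\,\Phi_P\cdot\nabla g-VQ(\Phi),\qquad Q(\Phi):=\sum_{i=1}^2D^2\Phi(x,N)[(e_i,Ae_i)] .
\end{equation}
Indeed, the chain rule gives
\[
\cL[\Phi]=\zeta\,\Phi_P\cdot\nabla g-\sum_iD^2\Phi(x,P)[(e_i,\nabla^2U\,e_i)]+\frac2V\sum_ic_i\,\Phi_x\cdot e_i .
\]
By homogeneity $\Phi_{PP}N=0$ and $\Phi_{xP}N=\Phi_x/V$. So the terms containing $c_i$ cancel, and scaling $P$ to $N$ gives \eqref{eq:identity}.

\medskip
\textbf{Step 2. Global existence.} We use the corrected gradient of \cite{EJ}. Extend $\nu_j$ smoothly with $|\nu_j|\le1$, and let
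\[
\Phi_0=(1+K\rho_j)|P|+\alpha\nu_j\cdot P\ge\kappa V .
\]
On $\partial\Omega_j$ the vector $\xi=\nabla U/V+\alpha\nu_j$ is tangential. Differentiating the boundary condition along $\xi$ gives $|\ell\cdot\nabla^2U\xi|\le C_jV$. Hence
\[
\ell\cdot\nabla[\Phi_0]\le(C_j-\kappa K|\nabla\rho_j|)V<0
\]
for large $K=K_j$. In the interior $Q(\Phi_0)\ge|A|^2-C_j(1+|A|)$, so $\cL\Phi_0\le C_j(1+\Phi_0)$. The maximum principle bounds $\nabla U$ on finite time intervals. For fixed $j$ and $\eps$ the problem is therefore uniformly parabolic and uniformly oblique, and the solution is global by the classical theory \cite[Chapter XIII]{Li}.

By \eqref{eq:lin} and the maximum principle, $|U_t|\le\|g\|_\infty\int|\zeta'|+C_j\eps$. Taking $\eps_j$ small, we obtain
\begin{equation}\label{eq:trA}
|\tr A|\le C/V .
\end{equation}

\medskip
\textbf{Step 3. Directions nearly parallel to the wall.} Fix a smooth field $n$, independent of $j$, with $|n|\le1$ and $|n+\nabla\rho|\le\kappa/10$. For large $j$ we have $|n+\nabla\rho_j|\le\kappa/5$ everywhere, $|n-\nu_j|\le\kappa/5$ on $\partial\Omega_j$, and $|\nabla\rho_j|\ge1-\kappa/10$ on $\{0\le\rho_j\le\rho_0/2\}$. Let $\chi:\R\to[0,1]$ be smooth, with $\chi(r)=0$ for $|r|\le1-3\kappa/4$ and $\chi(r)=1$ for $|r|\ge1-\kappa/2$. Define
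\[
\Phi=\Phi_1+\Phi_2+M\Phi_3,\qquad\Phi_1=f|P|,\quad\Phi_2=\chi\Big(n\cdot\frac P{|P|}\Big)|P|,\quad\Phi_3=\frac{P_3^2}{|P|},
\]
where $f=\rho_j+L\rho_j^2$. The constants $L$ and $M$ will depend only on $\Omega$ and $\kappa$. We claim that
\begin{equation}\label{eq:Phi}
\Phi(x,P)\le C\qquad\text{in }\overline{\Omega_j}\times[-\tau,T].
\end{equation}

On $\partial\Omega_j$ we have $|n\cdot N|\le|\alpha|+\kappa/5<1-3\kappa/4$. So $\Phi_1=\Phi_2=0$ there, and $\Phi\le M\eps<1$. At $t=-\tau$ we have $\Phi\le C_j\eps<1$. It remains to estimate $\cL\Phi$ where $\Phi\ge1$. At such a point $V\ge c>0$. Hence $V(\tr A)^2\le C$ by \eqref{eq:trA}, and $N_3^2\le1/10$ if $\eps_j$ is small.

Choose $e_2$ along the projection of $(0,0,1)$ onto $N^\perp$. For $\xi\perp N$ one has $D^2\Phi_3(N)[\xi]=2\xi_3^2-N_3^2|\xi|^2$. Since $A$ is a $2\times2$ matrix,
\begin{equation}\label{eq:2x2}
|A|^2\le3|Ae_2|^2+2(\tr A)^2 .
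\end{equation}
This is the only place where $d=2$ is essential. It follows that
\[
Q(\Phi_3)=2(1-N_3^2)|Ae_2|^2-N_3^2|A|^2\ge\tfrac12|A|^2-2(\tr A)^2 .
\]
There is $C_0=C_0(\Omega,\kappa)$ such that $Q(\Phi_2)\ge-C_0(1+|A|^2)$ and
\begin{equation}\label{eq:Q1}
Q(\Phi_1)=a^{kl}f_{kl}+f|A|^2\ge-C_0(1+2L\rho_j)+2L\big(|\nabla\rho_j|^2-(\nabla\rho_j\cdot N)^2\big).
\end{equation}
With $M=2C_0$ we get
\[
\cL\Phi\le C+V\Big[2C_0+2C_0L\rho_j-2L\big(|\nabla\rho_j|^2-(\nabla\rho_j\cdot N)^2\big)\Big].
\]
If $\chi(n\cdot N)=1$ or $\rho_j\ge\rho_0/2$, then $V\le C\Phi$. Otherwise $|\nabla\rho_j\cdot N|\le1-3\kappa/10$, so $|\nabla\rho_j|^2-(\nabla\rho_j\cdot N)^2\ge\kappa/5$. With $L=5C_0/\kappa$ the square bracket is then at most $2C_0L\rho_j$. In all cases $\cL\Phi\le C\Phi$ on $\{\Phi\ge1\}$, and the maximum principle gives \eqref{eq:Phi}.

\medskip
\textbf{Step 4. Conclusion.} The same case distinction applied to \eqref{eq:Q1} gives $\cL\Phi_1\le C+C\Phi$ everywhere. By \eqref{eq:Phi}, $\cL\Phi_1\le C$. Since $f=0$ on $\partial\Omega_j$,
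\[
\ell\cdot\nabla[\Phi_1]=-|\nabla\rho_j|(1-\alpha^2)V\le-\tfrac\kappa2V\qquad\text{on }\partial\Omega_j .
\]
Hence $w=\pm\partial_sU+\frac4\kappa\Phi_1$ satisfies $\cL w\le C$ in $\Omega_j$, $\ell\cdot\nabla w<0$ on $\partial\Omega_j$, and $w\le C_j\eps\le1$ at $t=-\tau$. Therefore $\pm\partial_sU\le w\le1+C(T+\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) for $d=2$]
Let $\eta>0$. Since $u(\cdot,0)$ is upper semicontinuous and $v(\cdot,0)$ is lower semicontinuous, there is $g\in C_c^\infty(\R^2)$ with
\[
u(\cdot,0)-\eta\le g\le v(\cdot,0)+\eta\qquad\text{on }\cO .
\]
Put $L'=(4\|\nabla g\|_\infty+4)/\kappa$. For a suitable $C_\eta=C_\eta(\Omega,\kappa,g)$, the functions
\[
g(x)\int_{-\tau}^t\zeta\ \pm\ \Big(\eta e^{-L'\rho_j(x)/\eta}+C_\eta(t+\tau)+C_j\eps\Big)
\]
are a strict supersolution and a strict subsolution of \eqref{eq:reg}. We choose $\tau=\eta/C_\eta$ and obtain
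\begin{equation}\label{eq:init}
|U-g|\le2\eta+C_\eta t+C_j\eps\qquad\text{for }t\ge0 .
\end{equation}

Take $\eps=\eps_j$, decreased if necessary so that $\eps_j\to0$ and $C_j\eps_j\to0$. Let $\overline U_s$ and $\underline U_s$ be the upper and lower relaxed limits of $U$ on $\cO\times[0,\infty)$ as $j\to\infty$. We have $\Omega_j\to\Omega$ in $C^1$ and $\beta_j\to\beta$ uniformly near $\pO$. By the stability of viscosity solutions \cite[Sections 6--7]{CIL}, $\overline U_s$ is a subsolution and $\underline U_s$ a supersolution for the angle $\beta+s$. By \eqref{eq:init} both lie within $2\eta$ of $g$ at $t=0$.

For $0<s\le\kappa$, Proposition~\ref{prop:strict} gives $u-3\eta\le\underline U_{-s}$ and $\overline U_s\le v+3\eta$. Proposition~\ref{prop:Lip} gives $\underline U_{-s}\le\overline U_s+2Cs$ for $t\le T$. Thus $u\le v+6\eta+2Cs$ for $t\le T$. Let $s\to0$, and then $\eta\to0$.
\end{proof}

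\section{Distance estimate for an Osgood contact angle}\label{sec:Osgood}

In this section $d\ge2$, $\Omega$ is $C^{1,1}$ and $\beta$ satisfies \eqref{eq:Osgood}.

\begin{proposition}\label{prop:dist}
There are $\Lambda,\sigma_*>0$, depending only on $\Omega$ and $\kappa$, with the following property. Let $0<\sigma\le\sigma_*$ and
\[
\max\{\omega(\sigma)/\sigma,\ \log(1/\sigma)\}\le K\le\log^2(1/\sigma).
\]
If $\cE$ is a $\beta$-subflow, $\cG$ is a $(-\beta)$-subflow, and $\dist(\cE(t_0),\cG(t_0))\ge\kappa\sigma^{1/4}$, then
\[
\dist(\cE(t),\cG(t))\ge\kappa\sigma\qquad\text{for }t_0\le t\le t_0+\frac{\log(1/\sigma)}{2\Lambda K}.
\]
\end{proposition}

\begin{proof}
Constants $C$ depend only on $\Omega$ and $\kappa$. We choose a large number $M$, then $\Lambda$, and finally $\sigma_*$.

\medskip
\textbf{Step 1. Regularization of the data.} The function
\[
\beta_K(x):=\min\Big\{1-2\kappa,\ \inf_{y\in\pO}\big(\beta(y)+K|x-y|\big)\Big\}
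\]
is $K$-Lipschitz on $\R^d$, and $|\beta_K|\le1-2\kappa$. Since $\omega$ is concave, $|\beta-\beta_K|\le\omega(\sigma)\le K\sigma$ on $\pO$.

Let $\eta_\delta$ be a standard mollifier supported in $B_\delta$, and put $\delta(x)=(\rho*\eta_\sigma)(x)+2\sigma$. Then $\rho+\sigma\le\delta\le\rho+3\sigma$ and $|\nabla\delta|+|\nabla^2\delta|\le C$. If $Y$ is $L$-Lipschitz, then $\tilde Y(x):=(Y*\eta_{\delta(x)})(x)$ is smooth near $\cO$, and on $\cO$
\[
|\tilde Y-Y|\le L(\rho+3\sigma),\qquad|\nabla\tilde Y|\le CL,\qquad|\nabla^2\tilde Y|\le\frac{CL}{\rho+\sigma}.
\]
Let $n$ and $b$ be obtained in this way from $-\nabla\rho$ and $-\beta_K\nabla\rho$, and put $\Pi=I-n\otimes n$. For $\xi\in\R^d$ and $\mu\in\R$ with $|\xi|\le\mu\le1$, define
\[
a(x)=\Pi(x)\xi-\frac\mu Kb(x),\qquad R_0=\frac\mu K+(1-\mu)\kappa,\qquad R(x,y)=R_0+f(\rho(x))+f(\rho(y)),
\]
where $f(0)=0$ and $f'(s)=M\big(K+\log(1+s/\sigma)\big)$. We have $R_0\ge1/K$ and $|a|+R_0\le2$. On $\cO$ and on $[0,1]$ respectively,
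\begin{equation}\label{eq:bounds}
|\nabla a|\le C,\quad|\nabla^2a|\le\frac{C\mu}{\rho+\sigma},\qquad MK\le f'\le3MK,\quad f''(s)=\frac M{s+\sigma}.
\end{equation}

\medskip
\textbf{Step 2. The first contact.} Let $r(t)=\sigma^{1/2}e^{-\Lambda K(t-t_0)}$. On the time interval in the statement, $\sigma\le r\le\sigma^{1/2}$. In particular $M^2K^2r$ is as small as we wish. We will show that
\[
\Psi_{\mu,\xi}:=|y-x-r(t)a(x)|-r(t)R(x,y)>0\qquad\text{on }\cE(t)\times\cG(t)
\]
for all $(\mu,\xi)$. The choice $\mu=0$ then gives the proposition.

The inequality holds at $t_0$, because $r(|a|+R)\le8MK\sigma^{1/2}<\kappa\sigma^{1/4}$. Suppose that it first fails at time $\hat t$, at $(x,y)$ and with parameters $(\mu,\xi)$. By (S1), all the functions $\Psi_{\mu',\xi'}$ are nonnegative on $\cE(\hat t)\times\cG(\hat t)$. Thus
\begin{equation}\label{eq:contact}
y-x=r(a+R\nu),\qquad|\nu|=1 .
\end{equation}
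The parameter set is convex, and $(a,R)$ is affine in the parameters. The first-order condition at the minimum therefore shows that $(\mu,\xi)$ maximizes
\[
a\cdot\nu+R_0=\kappa+\xi\cdot\Pi\nu+\mu\Big(\frac{1-b\cdot\nu}K-\kappa\Big)
\]
for this fixed $\nu$. Since $K$ is large, it follows that
\begin{equation}\label{eq:dich}
a\cdot\nu+R\ge\kappa,\qquad\mu>0\Rightarrow|\Pi\nu|\ge\kappa/2,\qquad\mu<1\Rightarrow|\Pi\nu|\le\kappa .
\end{equation}
We will apply Lemma~\ref{lem:two} with $ra$ and $rR$ in place of $a$ and $R$. Its vectors are
\[
p=\nu+r(\nabla a)^T\nu+rf'(\rho(x))\nabla\rho(x),\qquad q=\nu-rf'(\rho(y))\nabla\rho(y),
\]
and $\gamma\le CMKr\le r^{1/2}$.

\medskip
\textbf{Step 3. The boundary conditions.} Suppose that $x\in\pO$, and evaluate $\nu_\Omega$ and $\beta$ at $x$. Then $|y-x|\le2r+3MKr|y-x|$, so $|y-x|\le4r$. Since $\rho\in C^{1,1}$, we have $(y-x)\cdot\nu_\Omega\le-\rho(y)+Cr^2$. By Step~1 and $\sigma\le r$, we also have $|a\cdot\nu_\Omega+\mu\beta/K|\le Cr$. Insert these in \eqref{eq:contact} and use $rf(\rho(y))\le\rho(y)$. This gives $R_0\,\nu\cdot\nu_\Omega\le\mu\beta/K+Cr$, and so
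\[
\nu\cdot\nu_\Omega\le\vartheta\beta+CKr,\qquad\vartheta:=\frac\mu{KR_0}\in[0,1].
\]
If $\mu=1$, then $\vartheta=1$. If $\mu<1$, then $|\nu\cdot\nu_\Omega|\ge1-\kappa-Cr$ by \eqref{eq:dich}, and the last display forces $\nu\cdot\nu_\Omega\le-1+\kappa+Cr\le\beta$. In both cases $\nu\cdot\nu_\Omega\le\beta+CKr$. Since $|p-\nu+MKr\nu_\Omega|\le Cr$,
\[
p\cdot\nu_\Omega-\beta|p|\le CKr-2\kappa MKr<0
\]
for large $M$. So $p$ is $\beta$-admissible at $x$.

Suppose that $y\in\pO$, and evaluate $\nu_\Omega$ and $\beta$ at $y$. Again $|y-x|\le4r$ and $|a(x)\cdot\nu_\Omega+\mu\beta/K|\le Cr$, and now $(y-x)\cdot\nu_\Omega\ge\rho(x)-Cr^2$. The same argument with the inequalities reversed gives $\nu\cdot\nu_\Omega\ge\beta-CKr$. Since $q=\nu+MKr\nu_\Omega$, we get $q\cdot\nu_\Omega-\beta|q|>0$. So $-q$ is $(-\beta)$-admissible at $y$.

\medskip
\textbf{Step 4. The second-order terms.} The function $\rho$ need not be $C^2$. In the definition of $R$ we therefore replace it near $x$ by its lower bound $\rho(x)+\nabla\rho(x)\cdot(\cdot-x)-C|\cdot-x|^2$, and likewise near $y$. This increases $\Psi_{\mu,\xi}$ and preserves its value and first derivatives at the contact point. Lemma~\ref{lem:two}, \eqref{eq:bounds} and $rR\ge r/K$ now give
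\[
\Lambda Kr\,(a\cdot\nu+R)\le CMKr+\frac r{\rho(x)+\sigma}\Big(C\mu-M\sum_i(\nabla\rho(x)\cdot e_i)^2\Big).
\]
Fix a small $\rho_1=\rho_1(\Omega,\kappa)\in(0,\rho_0)$. If $\mu=0$ or $\rho(x)\ge\rho_1$, the last term is at most $Cr$. Otherwise $|\nabla\rho(x)|=1$, and \eqref{eq:dich} gives
\[
\Big(\sum_i(\nabla\rho\cdot e_i)^2\Big)^{1/2}=\Big|(I-\nabla\rho\otimes\nabla\rho)\frac p{|p|}\Big|\ge|\Pi\nu|-C(\rho_1+\sigma+\gamma)\ge\frac\kappa4 .
\]
The last term is then negative for large $M$. With this choice of $M$, and by \eqref{eq:dich} once more, we arrive at $\kappa\Lambda\le CM$. This is false for large $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) under \eqref{eq:Osgood}]
Let $\lambda>\lambda'$, $\cE=\{u\ge\lambda\}$ and $\cG=\{v\le\lambda'\}$. Put
\[
\sigma_j=e^{-4^j},\qquad K_j=\max\Big\{\frac{\omega(\sigma_j)}{\sigma_j},\,4^j\Big\},\qquad
\tau_j=\begin{cases}4^j/(2\Lambda K_j)&\text{if }K_j\le16^j,\\0&\text{otherwise.}\end{cases}
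\]
Then $\sigma_{j-1}=\sigma_j^{1/4}$. Since $s/\omega(s)$ is nondecreasing,
\[
\int_{\sigma_{j+1}}^{\sigma_j}\frac{ds}{\omega(s)}\le3\cdot4^j\frac{\sigma_j}{\omega(\sigma_j)} .
\]
Hence $\sum_j4^j/K_j=\infty$ by \eqref{eq:Osgood}. The indices with $K_j>16^j$ contribute a finite amount to this sum, so $\sum_j\tau_j=\infty$.

Choose $j_0$ with $\sigma_{j_0}\le\sigma_*$ and $\dist(\cE(0),\cG(0))\ge\kappa\sigma_{j_0}$. By Proposition~\ref{prop:dist} and induction, $\dist(\cE(t),\cG(t))\ge\kappa\sigma_j$ for $t\le\tau_{j_0+1}+\dots+\tau_j$. Thus $\cE\cap\cG=\emptyset$. Since $\lambda>\lambda'$ were arbitrary, $u\le v$.
\end{proof}

\section{Convergence result}\label{sec:conv}

We return to a $C^1$ domain, $\beta\in X$, and $\beta_h\to\beta$ in $L^\infty(\pO)$. Call a sequence of closed sets $A^h_n\subset\cO$, $n\ge0$, a \emph{discrete $\beta_h$-flow} if, for each $n\ge1$, the set $A_n^h$ is empty or is the support of a minimizer of \eqref{eq:setmin} with $\alpha=\beta_h$ and some bounded $g\ge d_{\Omega,A^h_{n-1}}/h$. Here $d_{\Omega,\emptyset}=+\infty$ and $d_{\Omega,\cO}=-\infty$.

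The sets $E_n=T_h^n(E_0)$ form a discrete $\beta_h$-flow. The sets $G_n=\overline{\Omega\setminus E_n}$ form a discrete $(-\beta_h)$-flow, because $-d_{\Omega,E_n}\ge d_{\Omega,G_n}$. For all discrete flows, uniformly in $n$,
\begin{equation}\label{eq:step}
\sup_{x\in A^h_n}\dist(x,A^h_{n-1})\to0\qquad\text{as }h\to0 .
\end{equation}
Indeed, if $x\in A_n^h$ and $B_{2r}(x)\cap A^h_{n-1}=\emptyset$, then $g\ge r/h$ on $B_r(x)$. For small $h$, \eqref{eq:ODE} gives $m(r/2)\ge cr^d$ and then $m(r)\ge cr^d\exp\big(r(r/h-C')/4\big)>|\Omega|$, which is impossible.

Within distance $O(h)$ of the wall the normal to the interface may leave $\Omega$, so the geodesic distance does not give the normal velocity there. We add a corrector to handle this layer. Let $\rho_h$ be the mollification of $\rho$ at scale $h$. Then $|\rho_h-\rho|\le h$, $\nabla\rho_h\to\nabla\rho$ uniformly, and $h\|\nabla^2\rho_h\|_\infty\to0$. Choose $L_h\to\infty$ so slowly that $L_hh(1+\|\nabla^2\rho_h\|_\infty)\to0$, and put $\theta_h=L_hh^2e^{-\rho_h/h}$. Uniformly on $\cO$,
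\begin{equation}\label{eq:theta}
\theta_h=o(h),\qquad\nabla\theta_h=o(1),\qquad\nabla^2\theta_h=L_he^{-\rho_h/h}\,\nabla\rho_h\otimes\nabla\rho_h+o(1).
\end{equation}

\begin{lemma}[Consistency]\label{lem:consistency}
Along a sequence $h\to0$, let $A^h_n$ be discrete $\beta_h$-flows. Let $n_h\ge1$, $x_h\in A^h_{n_h}$ and $(x_h,n_hh)\to(\hat x,\hat t)$. Let $\varphi$ be $C^2$ near $(\hat x,\hat t)$, and let $p:=\nabla\varphi(\hat x,\hat t)$ be $\beta$-admissible at $\hat x$. Suppose that for some $\delta>0$
\begin{equation}\label{eq:dmax}
\varphi(x,kh)+\theta_h(x)\le\varphi(x_h,n_hh)+\theta_h(x_h)\qquad\text{for }x\in A_k^h\cap B_\delta(\hat x),\ k\in\{n_h-1,n_h\}.
\end{equation}
Then $\varphi_t+F(p,\nabla^2\varphi)\ge0$ at $(\hat x,\hat t)$.
\end{lemma}

\begin{proof}
Derivatives of $\varphi$ are evaluated at $(\hat x,\hat t)$. Write $A=A^h_{n_h}$, $A'=A^h_{n_h-1}$ and $d_h=d_{\Omega,A'}(x_h)$. By \eqref{eq:dmax} and \eqref{eq:theta},
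\begin{equation}\label{eq:half}
x\in A',\quad|x-x_h|=O(h)\qquad\Longrightarrow\qquad p\cdot(x-x_h)\le h\varphi_t+o(h).
\end{equation}
By admissibility there is a unit vector $e$ with $e\cdot p>0$ that points strictly into $\Omega$ if $\hat x\in\pO$. Moving from $x_h$ in the direction $e$, we see from \eqref{eq:half} that $d_h\ge-Ch$.

\medskip
\textbf{Step 1. The Euler--Lagrange inequality.} Fix a small $h$ and let
\[
\psi=\varphi(\cdot,n_hh)+\theta_h-|\cdot-x_h|^4,\qquad Z=\nabla\psi/|\nabla\psi| .
\]
Near $x_h$ the field $Z$ is $C^1$, and $Z\cdot\nu_\Omega\le\beta_h$ a.e.\ on the part of the wall near $x_h$. The sets $D_\eta=A\cap B_\delta(\hat x)\cap\{\psi>\psi(x_h)-\eta\}$ have positive measure and shrink to $x_h$ as $\eta\downarrow0$. For a.e.\ small $\eta$, the divergence theorem and the minimality of $A$ give
\[
\int_{D_\eta}\diver Z+\int_{\pO}(\beta_h-Z\cdot\nu_\Omega)\chi_{D_\eta}\le C_{\beta_h}(A)-C_{\beta_h}(A\setminus D_\eta)\le-\frac1h\int_{D_\eta}d_{\Omega,A'} .
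\]
Hence $\diver Z(x_h)+d_h/h\le0$. Multiplying by $|\nabla\psi(x_h)|$ and using \eqref{eq:theta}, we obtain at $x_h$
\begin{equation}\label{eq:EL}
-F(p,\nabla^2\varphi)+L_he^{-\rho_h/h}\big(|\nabla\rho_h|^2-(\nabla\rho_h\cdot Z)^2\big)+(|p|+o(1))\frac{d_h}h\le o(1).
\end{equation}

\medskip
\textbf{Step 2. The velocity.} The middle term of \eqref{eq:EL} is nonnegative, so it remains to show that $\liminf|p|\,d_h/h\ge-\varphi_t$. If $\varphi_t<0$ this follows from \eqref{eq:half}, because the geodesic distance dominates the Euclidean one. If $\varphi_t\ge0$ it follows from \eqref{eq:half} provided that, for each fixed $R$, the segment $x_h+(0,Rh]\,p$ lies in $\Omega$ for small $h$.

This is clear unless $\hat x\in\pO$ and $p\cdot\nu_\Omega(\hat x)\ge0$. In that case $p$ is not parallel to $\nu_\Omega(\hat x)$, by admissibility. So the bracket in the middle term of \eqref{eq:EL} has a positive limit. Since $d_h\ge-Ch$ and $L_h\to\infty$, \eqref{eq:EL} forces $\rho(x_h)/h\to\infty$. The segment therefore lies in $\Omega$ in this case too.
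\end{proof}

\begin{proposition}\label{prop:limits}
Let $\overline u$ and $\underline u$ be the upper and lower relaxed limits of $u^h$. Then $\overline u$ is a subsolution for $\beta$, $\underline u$ is a supersolution for $\beta$, and $\overline u(\cdot,0)=\underline u(\cdot,0)=u_0$.
\end{proposition}

\begin{proof}
We have $\min u_0\le u^h\le\max u_0$. Let $\cE=\{\overline u\ge\lambda\}$ and $(x_0,t_0)\in\cE$. By Lemma~\ref{lem:Th}, along a sequence $h\to0$ there are $\lambda_h\to\lambda$ and $(x_h,n_hh)\to(x_0,t_0)$ such that $x_h\in A^h_{n_h}$, where $A^h_n:=T_h^n(\{u_0\ge\lambda_h\})$. Every limit point of the sets $\mathcal A^h=\{(x,nh)\mid x\in A_n^h\}$ lies in $\cE$.

If $t_0>0$ and $\varphi|_\cE$ has a strict local maximum at $(x_0,t_0)$, then the maxima of $\varphi+\theta_h$ on $\mathcal A^h$, in a fixed small closed neighborhood, tend to $(x_0,t_0)$. Lemma~\ref{lem:consistency} gives (S2).

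Next consider the barrier \eqref{eq:ball}, with $t_1\le t_0<t_2$. We claim that there are no indices $m_h\le n_h$ with $m_hh\to t_1$ and $A^h_{m_h}\cap\overline B_r(z)=\emptyset$ for all small $h$. Otherwise $\varphi^0(\cdot,kh)+\theta_h$ is negative on $A_k^h$ for $k=m_h$, and positive at $x_h$ for $k=n_h$. Let $k_h>m_h$ be the first index for which its maximum over $A_k^h$ is nonnegative, and let $y_h$ be a maximum point. By \eqref{eq:step}, every limit point of $(y_h,k_hh)$ lies in $\{\varphi^0=0\}$. There Lemma~\ref{lem:consistency} contradicts \eqref{eq:ball2}.

With $m_h=\lfloor t_1/h\rfloor$ the claim gives \eqref{eq:ball3}, and hence (S1). So $\overline u$ is a subsolution by Lemma~\ref{lem:equiv}. With $t_0=t_1=0$, $m_h=0$ and $r\to0$, the claim gives $u_0(x_0)\ge\lambda$. Thus $\overline u(\cdot,0)\le u_0$.

The same argument applies to $\{\underline u\le\lambda\}$ and the discrete $(-\beta_h)$-flows $\overline{\Omega\setminus A_n^h}$. It shows that $\underline u$ is a supersolution with $\underline u(\cdot,0)\ge u_0$. Since $\underline u\le\overline u$, both equal $u_0$ at $t=0$.
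\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}(ii)}]
Proposition~\ref{prop:limits} and part (i) give $\overline u\le\underline u$. So the two relaxed limits coincide, and $u^h$ converges locally uniformly to a continuous viscosity solution with datum $u_0$. This solution is unique by part (i).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:generic}}]
Let $\{g_i\}$ be a countable dense subset of $C(\cO)$.

(i) For $\beta_0+s\in X$, let $\underline u_{i,s}\le\overline u_{i,s}$ be the relaxed limits of the scheme with coefficient $\beta_0+s$ and datum $g_i$. By Propositions~\ref{prop:limits} and~\ref{prop:strict}, $\overline u_{i,s'}\le\underline u_{i,s}$ for $s<s'$. Hence each function
\[
s\mapsto\int_0^\infty\!\!\int_\Omega e^{-t}\,\overline u_{i,s}\,dx\,dt
\]
is nonincreasing. Let $\mathcal N$ be the countable set of all their points of discontinuity, and let $s\notin\mathcal N$.

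Let $u$ and $v$ be a subsolution and a supersolution for $\beta_0+s$ with $u(\cdot,0)\le u_0\le v(\cdot,0)$. If $\|u_0-g_i\|_\infty\le\eta$, then Proposition~\ref{prop:strict} gives, for small $\delta>0$,
\[
u-\eta\le\underline u_{i,s-\delta}\le\overline u_{i,s-\delta},\qquad\overline u_{i,s+\delta}\le v+\eta .
\]
By the choice of $s$, the difference $\overline u_{i,s-\delta}-\overline u_{i,s+\delta}$ decreases to $0$ a.e.\ as $\delta\downarrow0$. Letting $\eta\to0$ we obtain $u\le v$ a.e. In particular, for any $\{\beta_h\}$ the two relaxed limits of $u^h$ agree a.e.\ with each other, with those of any other choice of $\{\beta_h\}$, and with any viscosity solution with datum $u_0$. The scheme converges wherever its two relaxed limits agree.

(ii) For Lipschitz $\alpha\in X$, let $u_{i,\alpha}$ be the solution with angle $\alpha$ and datum $g_i$ given by Theorem~\ref{thm:main}. By Proposition~\ref{prop:strict}, the solutions $u_{i,\alpha+s}$ with $|s|$ small lie between two fixed continuous functions equal to $g_i$ at $t=0$. Stability and comparison then show that $u_{i,\alpha+s}\to u_{i,\alpha}$ locally uniformly as $s\to0$. So for each $k$ there is $\delta=\delta(\alpha,k)>0$ with $\alpha\pm\delta\in X$ and
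\[
u_{i,\alpha-\delta}\le u_{i,\alpha+\delta}+1/k\qquad\text{on }\cO\times[0,k],\quad i\le k .
\]
The set
\[
\bigcap_k\ \bigcup_{\alpha\text{ Lipschitz}}\{\beta\in X\mid\|\beta-\alpha\|_\infty<\delta(\alpha,k)\}
\]
is a dense $G_\delta$ in $X$. Let $\beta$ belong to it, and let $u,v$ be as in Theorem~\ref{thm:main}(i). Given $\eta>0$, choose $i$ with $u(\cdot,0)-\eta\le g_i\le v(\cdot,0)+\eta$. For $k\ge i$ and a suitable $\alpha$, Proposition~\ref{prop:strict} gives
\[
u-\eta\le u_{i,\alpha-\delta}\le u_{i,\alpha+\delta}+1/k\le v+\eta+1/k\qquad\text{on }\cO\times[0,k].
\]
Hence $u\le v$. Convergence of the scheme follows as in the proof of Theorem~\ref{thm:main}(ii).
\end{proof}

\end{document}
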